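\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bq}{\mathbb Q}

\begin{document}
\title{The addition formula, divided differences and identities for Bernoulli numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buijs, Carrasquel-Vera and Murillo derived from the gauge action in differential graded Lie algebras a quadratic identity for Bernoulli numbers for each triple $(a,b,c)$ with $a+b+c=n-1$, $n\ge4$ even. We give a one-page proof of their whole family, using only the addition formula for $\coth$ and the binomial theorem. Their expressions for Euler's and Miki's identities then follow by evaluating and by integrating a polynomial.
\end{abstract}

\section*{Introduction}

Let $B_k$ be the Bernoulli numbers, given by $t/(e^t-1)=\sum_{k\ge0}B_kt^k/k!$, and let $n\ge4$ be even. Following \cite{bcm}, a relation
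$$
\sum_{\substack{k=0\\ k\ \text{even}}}^n\lambda_kB_kB_{n-k}=0,\qquad \lambda_k\in\bq,
$$
is called an {\em Euler-type identity}. Two basic examples are Euler's,
\begin{equation}\label{euler}
(n+1)B_n+\sum_{\substack{k=2\\ k\ \text{even}}}^{n-2}\binom nkB_kB_{n-k}=0,
\end{equation}
and Miki's \cite{miki}, which, with $H_n=1+\frac12+\dots+\frac1n$, reads
\begin{equation}\label{miki}
-H_nB_n+\frac12\sum_{\substack{k=2\\ k\ \text{even}}}^{n-2}\frac{n}{k(n-k)}\Bigl(1-\binom nk\Bigr)B_kB_{n-k}=0.
\end{equation}

These have many proofs and extensions, see for instance \cite{crabb,gessel,patan,sunpan}. Buijs, Carrasquel-Vera and Murillo obtained both from the following family, which is the subject of this note. Empty sums are zero, and $\binom mj=0$ for $j>m$.

\begin{theorem}[{\cite[Thm.~0.1]{bcm}}]\label{main}
Let $n\ge4$ be even and let $a,b,c\ge0$ be integers with $a+b+c=n-1$. Then the numbers
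\begin{align*}
\lambda_k=\lambda_k^{(a,b,c)}=\binom nk\Bigg[&(-1)^c\binom{n-k}{c}\sum_{\ell=\max(0,k-b)}^{\min(a,k)}(-1)^{k-\ell}\binom k\ell\\
&-(-1)^a\binom{n-k}{a}\sum_{\ell=\max(0,k-b)}^{\min(c,k)}(-1)^{\ell}\binom k\ell\Bigg]
\end{align*}
are the coefficients of an Euler-type identity.
\end{theorem}

The only earlier proof of the full family that we know of is the original one. It starts from the theorem of Lawrence and Sullivan \cite[Thm.~1]{lasu} that a certain derivation of a complete free Lie algebra has square zero. It transfers that equation to a complete tensor algebra \cite[Thm.~3.3]{bumu}, expands it in noncommutative words, and finally cancels the terms containing $B_1$. The case $b=0$ had been treated in this way in \cite[\S4]{bumu}, and the method has recently been carried from the interval to the disk \cite{bumo}.

Our proof needs none of these steps. We write the addition formula for $\coth$ as an identity between power series in three commuting variables, equation (\ref{key}) below, and read off the coefficient of $x^ay^bz^c$. Only Bernoulli numbers of even index enter, so nothing has to be cancelled and all triples are treated at once.

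The ingredients are known. With $\varphi(t)=t/(e^t-1)$, equation (\ref{key}) is a form of
$$
\varphi(s)\frac{\varphi(s+t)-\varphi(t)}{s}+\varphi(t)\frac{\varphi(s+t)-\varphi(s)}{t}+\varphi(s+t)=0,
$$
which Petracci \cite[Eq.~(1)]{petracci} studied in connection with representations of Lie algebras and related to the exponential law; see also \cite{dmss}. Deducing Miki's identity from a functional equation for the generating function is the approach of Crabb \cite{crabb}. Our choice of variables is suggested by the three blocks of the words used in \cite{bcm}. What this note adds is the observation that the numbers $\lambda_k^{(a,b,c)}$ come directly, term by term, from the addition formula. No result of these papers is used.

Section 1 contains the complete proof of Theorem \ref{main}. In Section 2, which that proof does not need, we recover the results of \cite{bcm} on Miki's and Euler's identities.

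\section{Euler-type identities and the addition formula}

\begin{proof}[Proof of Theorem \ref{main}]
The series $\frac{t}{e^t-1}+\frac t2=\frac t2\coth\frac t2$ is even, and therefore equals
$$
F(t)=\sum_{k\ \text{even}}\frac{B_k}{k!}\,t^k.
$$
Consider the power series
$$
G(x,y,z)=F(x-y)\,\frac{F(x-z)-F(y-z)}{x-y}\in\bq[[x,y,z]].
$$
In the field of fractions, put $p=\coth\frac{x-y}2$, $q=\coth\frac{y-z}2$, $r=\coth\frac{x-z}2$, so that
\begin{align*}
4\,G(x,y,z)&=(x-z)pr-(y-z)pq,\\
-4\,G(z,y,x)&=(x-z)qr-(x-y)pq.
\end{align*}
The addition formula $r=(1+pq)/(p+q)$ says that $pr+qr-pq=1$. Hence, adding the two lines,
\begin{equation}\label{key}
G(x,y,z)-G(z,y,x)=\frac{x-z}4.
\end{equation}

We compare the coefficients of $x^ay^bz^c$ in (\ref{key}). The homogeneous part of $G$ of degree $n-1$ is
$$
\frac1{n!}\sum_{\substack{k=0\\ k\ \text{even}}}^n\binom nkB_kB_{n-k}P_k,
\qquad
P_k=(x-y)^k\,\frac{(x-z)^{n-k}-(y-z)^{n-k}}{x-y}.
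$$
By the binomial theorem, and since $n-k-c-1=a+b-k$, the coefficient of $z^c$ in $P_k$ is
$$
(-1)^c\binom{n-k}{c}\,(x-y)^k\sum_{\substack{i,j\ge0\\ i+j=a+b-k}}x^iy^j.
$$
A term $(-1)^{k-\ell}\binom k\ell x^\ell y^{k-\ell}$ of $(x-y)^k$ contributes to $x^ay^b$ if and only if $\ell\le a$ and $k-\ell\le b$, and it then does so exactly once. Thus the coefficient of $x^ay^bz^c$ in $P_k(x,y,z)$ is
$$
(-1)^c\binom{n-k}{c}\sum_{\ell=\max(0,k-b)}^{\min(a,k)}(-1)^{k-\ell}\binom k\ell.
$$
For $P_k(z,y,x)$ we exchange $a$ and $c$. As $(-1)^{k-\ell}=(-1)^\ell$ for even $k$, these are the two terms in the bracket that defines $\lambda_k$. So the coefficient of $x^ay^bz^c$ on the left of (\ref{key}) is
$$
\frac1{n!}\sum_{\substack{k=0\\ k\ \text{even}}}^n\lambda_kB_kB_{n-k}.
$$
On the right it is zero, because $a+b+c=n-1>1$.
\end{proof}

Collecting the terms of indices $k$ and $n-k$ gives the {\em condensed form} of the theorem \cite[Thm.~1.4]{bcm}. Accordingly, the {\em condensed vector} of an Euler-type identity will be the vector with entries $\mu_k=\lambda_k+\lambda_{n-k}$, for $k$ even and $0\le k\le \frac n2$. (In \cite{bcm} the entry $\mu_{n/2}$, when present, is halved. This does not affect linear relations between vectors.)

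\section{Recovering Miki's and Euler's identities}

Throughout, $k$ is even. The condensed vectors $E$ of (\ref{euler}) and $M$ of (\ref{miki}) have entries $E_0=n+1$, $M_0=-H_n$ and
$$
E_k=2\binom nk,\qquad M_k=\frac{n}{k(n-k)}\Bigl(1-\binom nk\Bigr),\qquad 2\le k\le \frac n2.
$$
For $0\le j\le n-1$, let $g(j)$ be the condensed vector of the identity attached to the triple $(0,n-1-j,j)$. The last expressions in the two lines below are those of \cite[Thms.~2.1 and 2.2]{bcm}.

\begin{theorem}\label{both}
If $n\ge4$ is even, then
\begin{align*}
M&=\sum_{j=0}^{n-1}\frac{g(j)}{j+1}=\sum_{j=0}^{\frac n2-1}\Bigl(\frac{g(j)}{j+1}+\frac{g(j+1)}{n-j}\Bigr),\\
E&=-\sum_{j=0}^{n-1}g(j)=-\frac2n\sum_{j=0}^{\frac n2-1}\bigl((n-j)g(j)+(j+1)g(j+1)\bigr).
\end{align*}
\end{theorem}

\begin{proof}
Let $\Lambda_k=\sum_{a+b+c=n-1}\lambda_k^{(a,b,c)}x^ay^bz^c$. In Section 1 we showed that $\Lambda_k=\binom nk\bigl(P_k(x,y,z)-P_k(z,y,x)\bigr)$. With $s=x-y$, $t=y-z$ and $u=z-x$, this is
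\begin{equation}\label{lambda}
\Lambda_k=\binom nk\Bigl[s^{k-1}(u^{n-k}-t^{n-k})+t^{k-1}(u^{n-k}-s^{n-k})\Bigr].
\end{equation}
Setting $x=0$ and $y=1$ gives the polynomials
$$
L_k(z)=\binom nk\Bigl[(1-z)^{n-k}-z^{n-k}-(1-z)^{k-1}(1-z^{n-k})\Bigr],
$$
and $L_k+L_{n-k}=\sum_jg(j)_kz^j$. Here $L_n=0$ and $L_0=(1-z)^n-\sum_{j=0}^nz^j$, so that $L_0(1)=-(n+1)$ and $\int_0^1L_0=-H_n$. For $2\le k\le n-2$ we have $L_k(1)=-\binom nk$ and, by the beta integral,
$$
\int_0^1L_k=\binom nk\Bigl[\frac{(k-1)!\,(n-k)!}{n!}-\frac1k\Bigr]=\frac1k\Bigl(1-\binom nk\Bigr).
$$
Thus $L_k+L_{n-k}$ has integral $M_k$ over $[0,1]$ and value $-E_k$ at $1$. This is the first equality in each line.

Next, (\ref{lambda}) and $s+t+u=0$ give
\begin{equation}\label{sym}
\Lambda_k+\Lambda_{n-k}=\binom nk\,u\,Q_k,\qquad Q_k=\sum_{\rm sym}s^{k-1}t^{n-k-1},
\end{equation}
where the sum runs over the six permutations of $s,t,u$. Each $Q_k$ is a homogeneous polynomial in $x,y,z$ of even degree $n-2$; for $k=0$ this holds because $s=-(t+u)$ divides $t^{n-1}+u^{n-1}$. Exchanging $y$ and $z$ sends $(s,t,u)$ to $(-u,-t,-s)$, and so fixes $Q_k$. At $x=0$ we have $u=z$, and (\ref{sym}) then shows that $g(0)=0$ and $g(j)=g(n-j)$ for $1\le j\le n-1$. In particular $\sum_jg(j)=\frac2n\sum_j(n-j)g(j)$. Pairing the indices $j$ and $n-1-j$ in this last sum, and in $\sum_jg(j)/(j+1)$, gives the remaining equalities.
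\end{proof}

\begin{remark}
A computation in \cite[Rem.~2.3]{bcm} shows that, for $n=12$, the family does not span all condensed Euler-type identities. Formula (\ref{sym}) gives a reason. Since row rank equals column rank, the condensed vectors of the family span a space of the same dimension as the polynomials $Q_k$ do. These are symmetric polynomials of degree $n-2$ on the plane $s+t+u=0$, hence combinations of the products $(st+tu+us)^i(stu)^j$ with $2i+3j=n-2$. The dimension is therefore at most $\lfloor\frac{n+4}6\rfloor$. The space of all condensed identities has dimension $\lfloor\frac n4\rfloor$, which is larger for $n=12$ and for every even $n\ge16$.
\end{remark}

\end{document}
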